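# A short proof of the optimal competitive ratio for online knapsack with paid reservation and paid removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böckenhauer, Komm, Skodinis, Stocker and Whittington determined the optimal competitive ratio of the online proportional knapsack problem for every reservation cost $\alpha\ge0$ and removal cost $\beta>0$. We give a short, self-contained proof of their theorem. For positive costs, we show that a fraction $f\le 1/2$ of the optimum can be guaranteed exactly when one of three elementary conditions holds. One greedy algorithm proves sufficiency, and one adversary, given by a one-line recurrence, proves necessity. The known results for paid reservation alone and paid removal alone follow as special cases.

## 1. Introduction

### The problem

Items $x_1,\dots,x_n\in(0,1]$, $n\ge1$, arrive one at a time. We identify an item with its size and write $|S|$ for the total size of a set $S$ of items. A deterministic algorithm has a knapsack of capacity 1. When $x$ arrives, the algorithm must *pack* it, *reject* it, or *reserve* it at cost $\alpha x$. At any time, including after it learns that the input has ended, it may pack reserved items, and it may *remove* a packed item $y$ at cost $\beta y$. Rejected and removed items are lost.

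The *gain* is the final load minus all costs, and $\mathrm{opt}$ is the largest total size of a set of items that fits in the knapsack. Call $f>0$ *achievable* if some algorithm has gain at least $f\cdot\mathrm{opt}$ on every input. The optimal competitive ratio $c(\alpha,\beta)$ is the reciprocal of the supremum of the achievable $f$.

### Known results

With removal alone, Han, Kawase and Makino [3] showed that the optimal ratio for $\beta>0$ is
$$c_{\rm rem}(\beta)=\max\Big\{2,\ \tfrac12\big(1+\beta+\sqrt{\beta^2+2\beta+5}\big)\Big\}.$$
With reservation alone, Böckenhauer, Burjons, Frei, Hromkovič, Lotze and Rossmanith [2] showed that it is
$$c_{\rm res}(\alpha)=\begin{cases}2,&0<\alpha\le\frac14,\\[2pt] \frac{1+\sqrt{5-4\alpha}}{2(1-\alpha)},&\frac14<\alpha\le\sqrt2-1,\\[2pt] 2+\alpha,&\sqrt2-1<\alpha\le\varphi-1,\\[2pt] \frac1{1-\alpha},&\varphi-1<\alpha<1,\end{cases}$$
where $\varphi$ is the golden ratio. Also $c_{\rm res}(0)=1$, and $c_{\rm res}(\alpha)=\infty$ for $\alpha\ge1$.

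Burjons, Gehnen, Lotze, Mock and Rossmanith [4] solved the combined problem for $\beta=0$. Böckenhauer, Komm, Skodinis, Stocker and Whittington [1] solved it for all $\beta>0$. To state their result, let $\hat f(\alpha,\beta)$, for $\beta\le1+\alpha$, be the positive root of
$$Q_{\alpha,\beta}(z)=(1+\alpha-\beta)z^2+(1+\beta)z-1.$$
Put $\tilde\beta=\frac{\alpha(3-2\alpha+\sqrt{5-4\alpha})}{2(1-\alpha)}$. The *symbiosis region* $U$ is the set of $(\alpha,\beta)$ with
$$\tfrac14<\alpha<\varphi-1,\qquad \max\Big\{\tfrac12,\tfrac{3\alpha-\alpha^2-1}{1-\alpha}\Big\}<\beta<\min\{\tilde\beta,\,1+\alpha\}.$$

**Theorem 1** ([1]). *Let $\alpha\ge0$ and $\beta>0$. Then*
$$c(\alpha,\beta)=\begin{cases}1/\min\{\hat f(\alpha,\beta),\frac12,1-\alpha\},&(\alpha,\beta)\in U,\\[2pt] \min\{c_{\rm res}(\alpha),c_{\rm rem}(\beta)\},&(\alpha,\beta)\notin U.\end{cases}$$
*On $U$, the ratio is strictly smaller than both $c_{\rm res}(\alpha)$ and $c_{\rm rem}(\beta)$.*

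In [1], the second line is split according to which term is smaller. We recover that split in Section 5.

The proof in [1] is the only one I know of, and it proceeds region by region. Its lower bound uses a short argument for the bound 2 and five further adversary trees, two of which have 15 and 14 cases. Its upper bound on $U$ rests on a packability invariant, proved through a lemma on gaps between subset sums and two three-case calculations. Its upper bounds outside $U$ are imported from [2] and [3].

### What is new

The contribution of this paper is a simpler proof of Theorem 1. We fix the target $f$ instead of a parameter region, and prove the following criterion.

**Theorem 2.** *Let $\alpha,\beta>0$. A number $f>0$ is achievable if and only if $f\le\frac12$ and at least one of the following holds:*

- **(P)** $f^2+(1+\beta)f\le1$;
- **(R)** $f^2+f+\alpha\le1$;
- **(M)** $f\le1-\alpha$ *and* $a\ge f\cdot\min\{1,\,f+\beta a\}$, *where* $a=\frac{1-f}{1+\alpha}$.

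The conditions correspond to packing, reserving, and mixing the two. There are three simplifications.

1. **One algorithm covers all parameters.** Its stored items fit together by construction, and a first-fit argument replaces the subset-sum machinery. The mixed rule has no phases: it reserves an item if the item is at most $a(1-r)$, where $r$ is the size of the reserve.
2. **One adversary replaces the five trees.** It repeatedly offers an item of size $f$ plus the costs to which the algorithm has exposed itself. The analysis has three short cases.
3. **Neither argument involves square roots or regions.** The region $U$ appears only at the end, from a $3\times3$ table of comparisons.

No earlier result is assumed, but several ideas are borrowed. Stopping once gain $f$ is within reach, and showing that rejected items exceed $1/2$, come from [1, 2, 3]. The two pure rules below are essentially the algorithms of [3] and [2], and the idea of sorting the reserve appears in [2]. The inequality $\Phi\ge0$ below and its use at the end of Section 3 are the "safe rejection" argument of [1]. Lemma 5 follows the proof in [1], and our adversary's recurrence abstracts item sizes that occur in the trees of [1].

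## 2. One affine function

In Sections 2–4, $\alpha,\beta>0$. For $0<f\le\frac12$, define
$$a=\frac{1-f}{1+\alpha},\qquad b=\frac{1-f}{1+\beta},\qquad \Phi(p,r)=p+(1-\alpha)r-f\,(f+\beta p+\alpha r).$$

To interpret $\Phi$, suppose an algorithm has packed size $p$ and reserved size $r$. Packing its reserve gives gain $p+(1-\alpha)r$. Abandoning everything for a new item gives gain $f$ if that item has size $f+\beta p+\alpha r$. So $\Phi(p,r)\ge0$ says that the algorithm can afford to lose an item smaller than that.

Expanding gives
$$(1+\beta)\,\Phi(b,0)=1-(1+\beta)f-f^2,\qquad (1+\alpha)\,\Phi(0,a)=1-\alpha-f-f^2,$$
$$\Phi(0,1)=(1+f)(1-\alpha-f).$$
Therefore:

- (P) holds iff $\Phi(b,0)\ge0$.
- (R) holds iff $\Phi(0,a)\ge0$.
- (M) holds iff $\Phi(0,1)\ge0$ and, in addition, $a\ge f$ or $\Phi(a,0)\ge0$.

The function $\Phi$ is affine and $\Phi(0,0)<0$. So if $\Phi$ is nonnegative somewhere on the positive $p$-axis, it is increasing in $p$. The same holds for $r$.

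## 3. The algorithm

Let $f\le\frac12$, and fix one of (P), (R), (M) that holds. Let $P$ and $R$ be the current sets of packed and reserved items, and let $p=|P|$ and $r=|R|$. When $x$ arrives, take the first step that applies.

> 1. **Win.** If some $S\subseteq P\cup R$ satisfies
> $$f+\alpha r+\beta|P\setminus S|\ \le\ |S|+x\ \le\ 1,$$
> make $S\cup\{x\}$ the content of the knapsack and reject all later items.
> 2. **Reject.** If $p+r+x>1$, reject $x$.
> 3. **Keep.** Under (P), pack $x$. Under (R), reserve $x$. Under (M), reserve $x$ if $x\le a(1-r)$, and pack it otherwise.
>
> If the input ends without a win, pack all of $R$.

A win gives gain at least $f\ge f\cdot\mathrm{opt}$, so consider a run without a win. Nothing is removed, and Step 2 ensures $p+r\le1$ throughout. The gain is thus the final value of
$$g=p+(1-\alpha)r.$$
Items are reserved only under (R) or (M), and both imply $1-\alpha\ge f$. Hence each kept item $y$ increases $g$ by at least $fy$.

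When an item is kept, the choice $S=P\cup R$ fits but does not win. So
$$g+x<f\quad\text{just before $x$ is kept.}\tag{1}$$
In particular, every kept item is smaller than $f$, and $p\le g<f\le\frac12$ at all times.

**Lemma 3 (first fit).** *Let $f\le1-\alpha$, and suppose $x$ is rejected although $p+x\le1$. List $R$ in any order as $y_1,\dots,y_k$, and put $s_j=y_1+\dots+y_j$, with $s_0=0$. Then some $j$ satisfies*
$$y_j>a(1-s_{j-1})\qquad\text{and}\qquad p+x+s_j>1.$$

*Proof.* Start with $P\cup\{x\}$ and add $y_1,\dots,y_k$ in turn, skipping each item that does not fit. Since $p+r+x>1$, some item is skipped. Let $y_j$ be the last one skipped. Then $p+x+s_j>1$.

The load exceeded $1-y_j$ when $y_j$ was skipped, and all later items were added. So this packing, which removes nothing, has gain greater than
$$1-y_j+(r-s_j)-\alpha r\ \ge\ 1-y_j-\alpha s_j.$$
Since there was no win, this is less than $f$. Hence
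$$(1+\alpha)y_j>1-f-\alpha s_{j-1}\ge(1-f)(1-s_{j-1}).\qquad\square$$

**Lemma 4.** *If $x$ is rejected in state $(p,r)$, then $x>\frac12$ and $\Phi(p,r)\ge0$.*

*Proof.* **Under (P).** Here $r=0$, so $x>1-p>\frac12$. The choice $S=\emptyset$ does not win, so $f>x-\beta p>1-(1+\beta)p$. Thus $p>b$, and $\Phi(p,0)\ge\Phi(b,0)\ge0$.

**Under (M).** In order of arrival, the reserved items satisfy $y_j\le a(1-s_{j-1})$. So Lemma 3 forces $p+x>1$. Hence $x>\frac12$, and some item has been packed. By the packing rule, and since $r$ never decreases, $p>a(1-r)$.

It follows that $f>g>a(1-r)+fr$, which forces $a<f$. So (M) gives $\Phi(a,0)\ge0$ and $\Phi(0,1)\ge0$, and
$$\Phi(p,r)\ge\Phi\big(a(1-r),r\big)=(1-r)\,\Phi(a,0)+r\,\Phi(0,1)\ge0.$$

**Under (R).** Here $p=0$. Condition (R) can be written in each of the forms
$$\frac1a\le2+f,\qquad 1+f\le\frac{1-\alpha}f.$$
List $R$ in non-increasing order of size, and let $j\ge2$. Apply (1) to whichever of $y_1,\dots,y_j$ arrived last, say $y$. This gives $(1-\alpha)s_j+\alpha y<f$. As $y\ge y_j$, we get $y_j+(1-\alpha)s_{j-1}<f$. Using $2\le1/f$ and $y_j\le s_{j-1}$,
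$$\frac{y_j}a+s_{j-1}\ \le\ (2+f)y_j+s_{j-1}\ \le\ \frac{y_j}f+(1+f)s_{j-1}\ \le\ \frac{y_j+(1-\alpha)s_{j-1}}f\ <\ 1.$$
So the index given by Lemma 3 must be $j=1$. That is, $y_1>a$ and $x>1-y_1>\frac12$. In particular $r>a$, and $\Phi(0,r)\ge\Phi(0,a)\ge0$. $\square$

**Proof of sufficiency in Theorem 2.** Fix an optimal packing. By Lemma 4, it contains at most one rejected item. If it contains none, each of its items $y$ contributes at least $fy$ to $g$, and we are done.

Otherwise write it as $S\cup\{x\}\cup T$, where $x$ was rejected in state $(p,r)$, the items of $S$ were kept before $x$, and those of $T$ were kept after $x$. The set $S\cup\{x\}$ fits but did not win, so $|S|+x<f+\beta p+\alpha r$. Since $\Phi(p,r)\ge0$, the final gain is at least
$$p+(1-\alpha)r+f|T|\ \ge\ f(f+\beta p+\alpha r)+f|T|\ \ge\ f\,(|S|+x+|T|)=f\cdot\mathrm{opt}.\qquad\square$$

## 4. The adversary

Fix an arbitrary algorithm. In this section, "packed", "reserved" and "rejected" refer to the decision taken when the item arrives. Nothing is assumed about the algorithm's other moves.

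**Lemma 5.** *No $f>\frac12$ is achievable.*

*Proof.* For small $\varepsilon>0$, offer the items $\frac12+\varepsilon/i$ for $i=1,\dots,N$. No two fit together. If none is rejected, all but at most one are reserved or removed. This costs at least $(N-1)\min\{\alpha,\beta\}/2$, so for large $N$ the gain is negative.

Otherwise, right after the first rejection, say of $\frac12+\varepsilon/i$, offer $\frac12-\varepsilon/i$ and stop. Now $\mathrm{opt}=1$. No two items available to the algorithm fit together, so its gain is at most $\frac12+\varepsilon$. $\square$

**Lemma 6.** *If $0<f\le\frac12$ and (P), (R), (M) all fail, then on some input the gain is at most $f\cdot\mathrm{opt}$.*

*Proof.* The failure of (P) gives $\beta>1/f-1-f\ge1-f$. Together with the failure of (R), this gives
$$\beta>1-f\ge\tfrac12,\qquad \alpha>1-f-f^2\ge\tfrac14.\tag{2}$$

**The first item.** Let $(\gamma,u)=(\alpha,a)$ if $f\le1-\alpha$, and $(\gamma,u)=(\beta,b)$ otherwise. In both cases $\gamma\le\beta$ by (2), and $f+\gamma u=1-u$. Moreover,
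$$u<f\qquad\text{and}\qquad\Phi(u,0)<0.\tag{3}$$
In the first case, this is the failure of (M). In the second, the failure of (P) gives $\Phi(b,0)<0$, that is, $b<f(f+\beta b)=f(1-b)$.

We also have
$$\beta(1-u)\ge u.\tag{4}$$
For $\beta\ge1$, this follows from $u<\frac12$. For $\frac12<\beta<1$, (3) gives $(1-\beta/2)u\le(1-\beta f)u<f^2\le\frac14$. Hence $u<\frac1{4-2\beta}\le\frac\beta{1+\beta}$, where the last inequality is $(2\beta-1)(1-\beta)\ge0$.

By (3) and continuity, we can choose $x_1$ slightly larger than $u$ so that
$$u<x_1<f,\qquad\Phi(x_1,0)<0,\qquad\text{and, if } f\le1-\alpha,\quad\Phi(0,x_1)<0.\tag{5}$$
The last condition can be met because then $u=a$, and $\Phi(0,a)<0$ is the failure of (R).

Offer $x_1$. If it is rejected, or if it is reserved and $f>1-\alpha$, stop. The gain is then at most $fx_1$, as required.

**The later items.** Define the *charge* of an item $x$ as $\beta x$ if it is packed and $\alpha x$ if it is reserved. Let $L_k$ be the total charge of $x_1,\dots,x_k$, with $L_0=0$. If we have not stopped, then $L_1\ge\gamma u$. For $k=1,2,\dots$, offer
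$$\boxed{\,x_{k+1}=\min\{1,\ f+L_k\}\,}$$
and stop after the first item that is rejected or has size 1. This happens eventually, since each further charge is at least $f\min\{\alpha,\beta\}$. From now on, $x_{k+1}$ denotes the last item.

We have $x_1>u$ and $\frac12<1-u\le x_2\le x_3\le\cdots$, so no two items fit together. If the algorithm ends with $x_j$ in the knapsack, it has therefore paid the charge of every earlier item, either by reserving that item or by removing it. Its gain is at most
$$x_j-L_{j-1}\le f.\tag{6}$$
An empty knapsack also gives gain at most $f$. So if $x_{k+1}=1$, we are done.

Otherwise $x_{k+1}=f+L_k<1$ was rejected, and $\mathrm{opt}\ge f+L_k$. There are three cases.

- **$k=1$.** The gain is at most $x_1$ if $x_1$ was packed, and at most $(1-\alpha)x_1$ if it was reserved. In either case, (5) says that this is less than $f(f+L_1)$.

- **$k\ge2$ and $x_k$ was packed.** By (4), $L_k\ge\gamma u+\beta(1-u)\ge(1+\gamma)u=1-f$. This contradicts $f+L_k<1$.

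- **$k\ge2$ and $x_k$ was reserved.** The final knapsack is empty or holds some $x_j$ with $j\le k$, so the cost $\alpha x_k$ is not counted in (6). By (2), the gain is at most
$$f-\alpha x_k<f-\tfrac18\le f(1-f^2).$$
Also by (2), $L_k\ge\min\{\alpha,\beta\}(x_1+x_2)>1-f-f^2$. Hence $\mathrm{opt}>1-f^2$. $\square$

**Proof of necessity in Theorem 2.** By Lemma 5, we may assume $f\le\frac12$. If (P), (R) and (M) all fail at $f$, then by continuity they also fail at some slightly smaller $f'>0$. By Lemma 6, every algorithm has an input with gain at most $f'\cdot\mathrm{opt}<f\cdot\mathrm{opt}$. $\square$

## 5. From the criterion to Theorem 1

It remains to solve the inequalities of Theorem 2. Let $\rho$ be the positive root of $z^2+(1+\beta)z=1$. Then (P) says $f\le\rho$, and $1/c_{\rm rem}=\min\{\frac12,\rho\}$.

If $\alpha=0$, reserving everything gives ratio 1. If $\alpha\ge1$, only (P) can hold, so $c=c_{\rm rem}$. Both agree with Theorem 1, so assume $0<\alpha<1$. Put
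$$\sigma=\frac{\sqrt{5-4\alpha}-1}2,\qquad\tau=\frac1{2+\alpha},\qquad\beta'=\min\{\beta,1+\alpha\},\qquad q=\hat f(\alpha,\beta').$$

Since $\sigma^2+\sigma=1-\alpha$, condition (R) says $f\le\sigma$. We have $\sigma<1-\alpha$ always, $\sigma\ge\frac12$ iff $\alpha\le\frac14$, and $\tau<1-\alpha$ iff $\alpha<\varphi-1$. Also $\sigma\ge\tau$ iff $\alpha\le\sqrt2-1$, because $\tau^2+\tau+\alpha-1=\tau^2(1+\alpha)(\alpha^2+2\alpha-1)$. So the formula for $c_{\rm res}$ reads
$$1/c_{\rm res}=\max\big\{\min\{\tfrac12,\sigma\},\ \min\{1-\alpha,\tau\}\big\}.\tag{7}$$

Since $1=f+(1+\alpha)a$, the second part of (M) reads $a\ge f(f+\beta'a)$. Multiplying by $1+\alpha$ turns this into $Q(f)\le0$, where
$$Q(z):=Q_{\alpha,\beta'}(z)=(1+\alpha)z^2-(1-z)(1-\beta'z).$$
As $Q$ is increasing for $z\ge0$, condition (M) says $f\le\min\{1-\alpha,q\}$.

We need three values of $Q$:
$$\begin{aligned}Q(\tau)&=\tau(1-\tau)(\beta'-1-\alpha),\\ Q(\sigma)&=\sigma(1-\sigma)(\beta'-\tilde\beta),\\ Q(\rho)&=(\alpha-\beta)\rho^2\qquad\text{if }\beta'=\beta.\end{aligned}\tag{8}$$
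The first uses $(1+\alpha)\tau=1-\tau$, and the third is immediate from the definition of $\rho$. For the second, substitute $\alpha=1-\sigma-\sigma^2$. This gives $1+\alpha=(1-\sigma)(2+\sigma)$ and $\sigma\tilde\beta=\alpha(1+\sigma)=1-\sigma^2(2+\sigma)$, from which the identity follows.

Let $m=\min\{\frac12,1-\alpha,q\}$. By (8), $q\ge\tau$, so $m\ge\min\{1-\alpha,\tau\}$. Theorem 2 and (7) now give
$$1/c=\max\big\{\min\{\tfrac12,\rho\},\ \min\{\tfrac12,\sigma\},\ m\big\}=\max\{1/c_{\rm rem},\ 1/c_{\rm res},\ m\}.\tag{9}$$

Because $m\le\frac12$ and $m\le1-\alpha$, the term $m$ strictly exceeds both $1/c_{\rm rem}$ and $1/c_{\rm res}$ exactly when
$$\min\{\tfrac12,\,1-\alpha,\,q\}>\max\{\tau,\sigma,\rho\}.$$
The table lists these nine inequalities. Its last row comes from (8), and the last two entries of that row assume its first.

| | $>\tau$ | $>\sigma$ | $>\rho$ |
|---|---|---|---|
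| $\frac12$ | always | $\alpha>\frac14$ | $\beta>\frac12$ |
| $1-\alpha$ | $\alpha<\varphi-1$ | always | $\beta>\frac{3\alpha-\alpha^2-1}{1-\alpha}$ |
| $q$ | $\beta<1+\alpha$ | $\beta<\tilde\beta$ | $\beta>\alpha$ |

The entry $\beta>\alpha$ follows from the two above it: if $\rho<\frac12$ and $\rho<1-\alpha$, then $\beta=1/\rho-1-\rho>1-\rho>\alpha$. The remaining six conditions are exactly the definition of $U$.

Thus on $U$ we have $q=\hat f(\alpha,\beta)$, and (9) gives $c=1/m<\min\{c_{\rm res},c_{\rm rem}\}$. Outside $U$, it gives $c=\min\{c_{\rm res},c_{\rm rem}\}$. This proves Theorem 1. $\blacksquare$

**Which single mechanism is better.** For $0<\alpha\le\frac14$, we have $c_{\rm res}=2\le c_{\rm rem}$, with equality iff $\beta\le\frac12$. For $\frac14<\alpha<1$, put $w=1/c_{\rm res}<\frac12$. Then $c_{\rm rem}-c_{\rm res}$ has the sign of $w-\rho$, which is the sign of $\beta-(1/w-1-w)$. For $w=\sigma,\ \tau,\ 1-\alpha$, the threshold $1/w-1-w$ equals, respectively,
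$$\frac{\alpha(1+\sqrt{5-4\alpha})}{2(1-\alpha)},\qquad\frac{\alpha^2+3\alpha+1}{\alpha+2},\qquad\frac{3\alpha-\alpha^2-1}{1-\alpha}.$$
This is the "equilibrium border" that defines the regions $U_{\rm res}$ and $U_{\rm rem}$ in [1]. Hence $c=c_{\rm res}$ on $U_{\rm res}\setminus U$ and $c=c_{\rm rem}$ on $U_{\rm rem}\setminus U$, which is the form stated there.

**The single-mechanism theorems.** We used $c_{\rm rem}$ and $c_{\rm res}$ only as formulas, and the proof also shows that they are the optimal single-mechanism ratios. Under (P), our algorithm never reserves, and under (R), it never removes. For $f\le\min\{1-\alpha,\tau\}$, condition (M) holds with $a\ge f$. An item $x>a(1-r)$ then has $g+x>f$, so by (1) nothing is packed in Step 3, and nothing is ever removed. This gives the upper bounds. The lower bounds follow from Theorem 1 by taking $\alpha=1$ for removal alone, and by letting $\beta\to\infty$ for reservation alone.
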